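\documentclass{amsart}
\usepackage{amssymb,esint}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^{n}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}[1]{\mathcal H^{#1}_{FIO}}
\newcommand{\Ra}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\Dd}{\mathcal D}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ph}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}

\begin{document}

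\title[Sharp phase regularity]{Sharp phase regularity for Fourier integral operators on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35S30. Secondary 42B20, 42B30, 42B35}

\begin{abstract}
Hassell, Portal and Rozendaal proved that Fourier integral operators of order zero with smooth phases preserve the Hardy spaces $\HH p(\Rn)$. For all $n\ge2$ and $1\le p\le\infty$, we determine exactly which H\"older--Zygmund classes of order $r\geq2$ can replace the smooth phases, endpoints included. The local threshold is $\frac{n+1}2+\frac{n-1}2|\frac1p-\frac12|$, plus a correction of at most $\frac18$ when $p$ is close to $1$. Global boundedness requires in addition that $r>\frac{n-1}p$. We also prove the Seeger--Sogge--Stein estimate for $r>\frac{n+1}2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A Fourier integral operator
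\begin{equation}\label{eq:T}
Tf(x)=\int_{\Rn}e^{i\Phi(x,\eta)}a(x,\eta)\wh f(\eta)\ud\eta
\end{equation}
of order zero can lose $2s(p)$ derivatives on $L^p(\Rn)$, and no more \cite{SSS}, where
\[
s(p):=\tfrac{n-1}2\big|\tfrac1p-\tfrac12\big|.
\]
Smith \cite{Smith-a} found a space on which nothing is lost when $p=1$. Hassell, Portal and Rozendaal \cite{HPR} extended it to a scale $\HH p=\HH p(\Rn)$, $1\le p\le\infty$. Their main theorem for operators of the form \eqref{eq:T}, \cite[Theorem 6.10(1)]{HPR}, gives boundedness on every $\HH p$. The symbol may be any element of $S^0_{\frac12,\frac12,1}$, which means that
\[
|\partial_x^\alpha\partial_\eta^\beta(\hat\eta\cdot\nabla_\eta)^k a(x,\eta)|\lesssim\lb\eta\rb^{\frac{|\alpha|}2-\frac{|\beta|}2-k}
\]
for all $\alpha,\beta,k$. It has to vanish near $\eta=0$ unless the phase is linear in $\eta$. The phase is assumed to be smooth, with bounds on all derivatives of order at least two.

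The geometric part of their proof only needs the associated contact transformation to be bi-Lipschitz, which is a condition on two derivatives of $\Phi$. This raises the question of how many derivatives the theorem really requires. We give the exact answer.

\subsection{Main results}
Write $C^t_*=B^t_{\infty,\infty}$ for the H\"older--Zygmund spaces.

\begin{definition}\label{def:phase}
Let $r\ge2$. A \emph{phase of class $r$} is a real $C^1$ function $\Phi$ on $\Rn\times(\Rn\setminus\{0\})$, positively homogeneous of degree one in $\eta$, such that
\begin{enumerate}
\item $\zeta(\eta)\partial_{x,\eta}^\alpha\Phi\in L^\infty(\R^{2n})\cap C_*^{r-2}(\R^{2n})$ for $|\alpha|=2$ and $\zeta\in C_c^\infty(\Rn\setminus\{0\})$;
\item $|\nabla_\eta\Phi(x,\eta)-\nabla_\eta\Phi(x',\eta)|\gtrsim|x-x'|$ and $|\nabla_x\Phi(x,\eta)-\nabla_x\Phi(x,\eta')|\gtrsim|\eta-\eta'|$.
\end{enumerate}
\end{definition}

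Thus class $2$ means $C^{1,1}$, and class $r$ means $C^r$ if $r$ is not an integer. By Hadamard's global inverse function theorem, the phases in \cite[Theorem 6.10(1)]{HPR} satisfy (2), so they belong to every class. Set
\[
r_0(p):=\frac{n+1}2+s(p),\qquad \gamma(p):=\frac14-\frac{2n-1}{2p'},\qquad r(p):=r_0(p)+\frac{\gamma(p)_+}2 .
\]
Here $\gamma(p)>0$ exactly when $p<p_0:=\frac{4n-2}{4n-3}$. Call $r$ \emph{admissible for $p$} if
\[
r>r(p),\qquad\text{or}\qquad r=r(p)\ \text{ and }\ p\notin[p_0,2].
\]

\begin{theorem}\label{thm:main}
Let $n\ge2$, $1\le p\le\infty$ and $r\ge2$. Consider the operators \eqref{eq:T} with $\Phi$ of class $r$ and $a\in S^0_{\frac12,\frac12,1}$.
\begin{enumerate}
\item Those for which $a$ has compact support in $x$ are all bounded on $\HH p$ if and only if $r$ is admissible for $p$.
\item All of them are bounded on $\HH p$ if and only if $r$ is admissible for $p$ and $r>\frac{n-1}p$.
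\end{enumerate}
\end{theorem}

For $p=\infty$ the operator is defined by duality, as in \cite{HPR}. The theorem contains \cite[Theorem 6.10(1)]{HPR}, and it makes no assumption on the low frequencies of $a$.

In the plane, $C^{1,1}$ phases suffice for every $p$. In $\R^3$ they do not suffice even for $\HH2=L^2$. Boundedness for all $p$ holds if and only if $r\geq\frac{6n+3}8$ and, in case (2), $r>n-1$. The extra condition in (2) is redundant for $n\le5$. In all our counterexamples $a$ depends only on $x$, and $\Phi$ is a small perturbation of $x\cdot\eta$.

The estimate of Seeger, Sogge and Stein needs less regularity.

\begin{theorem}\label{thm:SSS}
Let $1<p<\infty$, $r\geq 2$ and $r>\frac{n+1}2$. Let $\Phi$ be of class $r$, and let $a\in S^0_{\frac12,\frac12,1}$ have compact support in $x$. Then $T:W^{2s(p),p}(\Rn)\to L^p(\Rn)$ is bounded. If $n\ge4$ and $p\le2$, this fails for $r=\frac{n+1}2$.
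\end{theorem}

We do not claim that Theorem \ref{thm:SSS} is sharp for $p>2$. We also do not consider $p<1$, or rough versions of the invariantly defined operators in \cite[Theorem 6.10(2)]{HPR}.

\subsection{Previous literature}
Liu, Rozendaal and Song \cite{LRS-a} extended the theorem of \cite{HPR} to $p<1$, again for smooth phases. Roughness has been studied on $\HH p$ for pseudodifferential operators \cite{Roz} and for wave equations \cite{HR,LRS-b}. The latter works use wave packet parametrices instead of the representation \eqref{eq:T}.

On $L^2$, phases of finite smoothness were treated by Boulkhemair \cite{Bou} and by Ruzhansky and Sugimoto \cite{RS}. Szeftel \cite{Sze} obtained $L^2$ bounds in dimension three under geometric assumptions involving roughly three derivatives of the phase. Very rough phases with a special structure appear in \cite{IMM}. Dos Santos Ferreira and Staubach \cite{DS} allow phases which are measurable in $x$ and smooth in $\eta$, for symbols of negative order. We are not aware of earlier sharp results in the setting of Theorems \ref{thm:main} and \ref{thm:SSS}.

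Several of our tools come from elsewhere. The tent space framework and the treatment of the principal part follow \cite{HPR}, and the sector decomposition is that of \cite{SSS}. Smoothing at the square root of the frequency was used for wave equations by Smith \cite{Smith-b}. The substitution $x\mapsto\nabla_\eta\Phi$ is applied to rough phases in \cite{Sze}. Lemma \ref{lem:sum} adapts a method of summing over scales from \cite{HNS,PRS}. The idea of cancelling the oscillation of the kernel by a perturbation goes back at least to Ching's example for symbols \cite{Ching}.

\subsection{Organization of this paper}
Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:decomp} we expand $T$ into blocks with smooth phases and increasingly exotic symbols. Section \ref{sec:blocks} is the core of the paper: we dominate each block by a positive generalized Radon transform and find its size on $\HH p$. In Section \ref{sec:bdd} we sum the blocks, and Section \ref{sec:counter} contains the counterexamples. The appendix deals with low frequencies.

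\subsection{Notation}
We write $m:=n-1$, $\hat\eta=\eta/|\eta|$ and $\lb\eta\rb=(1+|\eta|^2)^{1/2}$. The large integer $N$ may change from line to line. The frequencies $\la,\ka,\theta$ range over $\{1,2,4,\ldots\}$.

A \emph{cutoff at frequency $\ka$} is a Fourier multiplier whose symbol is supported where $\lb\xi\rb\eqsim\ka$ and has derivatives $O(\ka^{-|\alpha|})$. We fix a radial Littlewood--Paley partition $1=\sum_\ka\Psi_\ka$, with $\Psi_\ka$ supported in $\ka/2\le|\xi|\le2\ka$ for $\ka\ge2$, and set $P_\ka=\Psi_\ka(D)$. We let $(\chi_\nu)_{\nu\in\Theta_\ka}$ be the usual homogeneous partition of unity into $O(\ka^{m/2})$ sectors of aperture $\ka^{-1/2}$.

The symbol $\perp$ denotes the component orthogonal to a direction $\w_0$ fixed in the context. If a box $U$ has side lengths $l_i$ in orthonormal directions $v_i$, and $Z_i=l_i^{-1}v_i\cdot\nabla$, then Cauchy--Schwarz and Plancherel give
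\begin{equation}\label{eq:bern}
\|g\|_1\lesssim|U|^{1/2}\sum_{|\alpha|\le n}\|Z^\alpha\wh g\|_2 .
\end{equation}

\section{Hardy spaces and rough phases}\label{sec:prelim}

\subsection{Background}
We recall some material from \cite{HPR}. The space $S^*=\Rn\times S^{n-1}$ has a doubling metric with
\[
d((x,\w),(y,\nu))^2\eqsim|\w\cdot(x-y)|+|x-y|^2+|\w-\nu|^2 ,
\]
and $|B_\vr|\eqsim\vr^{2n}$ for $\vr\lesssim1$. Give $S^*\times(0,\infty)$ the measure $\mathrm dz\,\mathrm d\sigma/\sigma$. For $p<\infty$ the tent space $T^p$ has norm $\|\mathcal AF\|_p$, where
\[
\mathcal AF(z)^2=\int_0^\infty\fint_{B_{\sqrt\sigma}(z)}|F|^2\,\frac{\mathrm d\sigma}\sigma,
\]
and $T^\infty$ is the dual of $T^1$. An atom is supported in the tent over a ball $B$ and has $L^2$ norm at most $|B|^{-1/2}$.

By definition $\|f\|_{\HH p}=\|Wf\|_{T^p}$, where $Wf(x,\w,\sigma)=\psi_{\w,\sigma}(D)f(x)$. For $\sigma<1$ the function $\psi_{\w,\sigma}$ is supported where $\frac12\le\sigma|\xi|\le2$ and $|\hat\xi-\w|\le2\sqrt\sigma$, and
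\[
|(\w\cdot\nabla)^k\partial^\beta\psi_{\w,\sigma}|\lesssim\sigma^{-\frac m4+\frac{|\beta|}2+k}.
\]
It is a fixed test function for $1\le\sigma\le e$, and zero for $\sigma>e$. We use the following results.

\begin{itemize}
\item $W^*W=I$, $W^*:T^p\to\HH p$ is bounded, and $\HH2=L^2$. The spaces $\HH p$ form a complex interpolation scale and contain the Schwartz class. For $p<\infty$ this class is dense and the dual space is $\HH{p'}$. Smooth functions with bounded derivatives are pointwise multipliers \cite[Section 6]{HPR}.
\item $W^{s(p),p}\subseteq\HH p\subseteq W^{-s(p),p}$, with the local Hardy space and bmo replacing $L^1$ and $L^\infty$ \cite[Theorem 7.4]{HPR}. In particular, the $\HH p$ and $L^p$ norms are equivalent on functions with spectrum in a fixed ball.
\item An $L^2$-bounded operator which maps the atoms to a bounded subset of $T^1$ is bounded on $T^1$ \cite[Lemma 2.8]{HPR}.
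\item Suppose that $\tau\lesssim1$, that $f$ has spectrum in $\{|\xi|\ge\tau^{-1},\,|\hat\xi-\nu|\le\sqrt\tau\}$, and that $\|(1+\tau^{-1}|\nu\cdot x|+\tau^{-1}|x|^2)^{2n}f\|_2\lesssim\tau^{-n/2}$. Such a \emph{coherent molecule} satisfies $\|f\|_{\HH1}\lesssim1$ \cite[Theorem 8.3]{HPR}.
\end{itemize}

Say that $F$ has \emph{scale $\la$} if it is supported where $C_0^{-1}\le\sigma\la\le C_0$, for a large fixed $C_0$. Write $F_\la$ for the restriction of a general $F$ to this region. For $F$ of scale $\la$, $1\le p\le2$ and $\la^{-1/2}\le\vr\le1$, put
\[
\|F\|_{p,\vr}^p:=\int_{S^*}\Big(\int_0^\infty\fint_{B_\vr(z)}|F|^2\,\frac{\mathrm d\sigma}\sigma\Big)^{p/2}\mathrm dz
\eqsim\vr^{n(2-p)}\sum_E\|\ind_EF\|_2^p .
\]
Here $E$ runs over a partition of $S^*$ into sets comparable to balls of radius $\vr$. These norms therefore interpolate in $p$, and by H\"older's inequality they are essentially increasing in $\vr$. Also $\|F\|_{L^p}\lesssim\|F\|_{p,\la^{-1/2}}\eqsim\|F\|_{T^p}$.

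Let $F$ have scale $\la$ and be supported over $B_\vr(0,\w_0)$. Then $f=W^*F$ has spectrum in $\{|\hat\xi-\w_0|\lesssim\vr\}$, and
\begin{equation}\label{eq:mol}
\big\|\Omega^N\big((\vr\la)^{-1}\nabla^\perp\big)^\alpha f\big\|_2\lesssim\|F\|_2,\qquad \Omega(x):=1+\frac{|x|}\vr+\frac{|\w_0\cdot x|}{\vr^2}.
\end{equation}
Indeed, $\wh f=\iint\psi_{\w,\sigma}\wh F\ud\w\frac{\mathrm d\sigma}\sigma$. The operators $\vr^{-1}\partial_\xi$ and $\vr^{-2}\w_0\cdot\nabla_\xi$, and multiplication by $\xi^\perp/(\vr\la)$, preserve the size and support of the relevant $\psi_{\w,\sigma}$. So \eqref{eq:mol} follows from Cauchy--Schwarz and Plancherel. It remains true if a cutoff at frequency $\la$ is applied to $f$.

\subsection{Norms at a single frequency}

\begin{lemma}\label{lem:sector}
If $h$ has spectrum in $\{|\xi|\eqsim\ka\}$ and $1\le p\le\infty$, then
\[
\|h\|_{\HH p}\lesssim\ka^{\frac m2(\frac12-\frac1p)}\Big(\sum_{\nu\in\Theta_\ka}\|\chi_\nu(D)h\|_p^p\Big)^{1/p}.
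\]
\end{lemma}

\begin{proof}
Let $\wt\chi_\nu$ be bump functions adapted to the sectors of this annulus and equal to one on them. Consider the map $(h_\nu)\mapsto\sum\wt\chi_\nu(D)h_\nu$ on $\ell^p(L^p)$. For $p=1$ it obeys the stated bound because $\ka^{m/4}\mathcal F^{-1}\wt\chi_\nu$ is a coherent molecule. For $p=\infty$, the wave packet transform of the sum has scale $\ka$ and is $O(\ka^{m/4}\sup\|h_\nu\|_\infty)$. Now interpolate.
\end{proof}

With $U$ running over a grid of cubes of side $\ka^{-1/2}$, and $c>0$ small, set
\[
[h]_{p,\ka}^p:=\sum_U|U|^{1-\frac p2}\|h\|_{L^2(U)}^p,\qquad M_\ka h(x):=\fint_{|y-x|<c/\ka}|h(y)|\ud y .
\]

\begin{lemma}\label{lem:boxes}
Let $P$ be a cutoff at frequency $\ka$.
\begin{enumerate}
\item Let $\ka^{-1/2}\le\ve\le1$ and $\Dd:=1-(\ve\ka)^{-2}\Delta^\perp$. Tile $\Rn$ by boxes $U$ with side $\ve\ka^{-1/2}$ in the direction $\w_0$ and other sides $\ka^{-1/2}$. Then
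\[
\|Ph\|_{\HH1}\lesssim\ve^{m/2}\sum_U|U|^{1/2}\|\Dd^nh\|_{L^2(U)} .
\]
\item For $1\le p\le2$ one has $\|Ph\|_{\HH p}\lesssim\min([h]_{p,\ka},[M_\ka h]_{p,\ka})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ka\lesssim1$ the operators $P$ and $P\Dd^{-n}$ map $L^1$ to $\HH1$, so in the estimates for $p=1$ we may take $\ka$ large.

Let $H$ be supported in one box $U$, centred at the origin. Let $q_\nu$ be the symbol of $\chi_\nu(D)P\Dd^{-n}$ and put $t_\nu=1+|\nu^\perp|/\ve$. Then $|q_\nu|\lesssim t_\nu^{-2n}$. Since $\w_0=\pm\nu+O(|\nu^\perp|)$, each derivative $Z_i$ costs at most a factor $t_\nu$. By \eqref{eq:bern},
\[
\|q_\nu(D)H\|_1\lesssim|U|^{1/2}t_\nu^{-n}\sum_{|\alpha|\le n}\|Z^\alpha\wh H\|_{L^2(\supp\chi_\nu)} .
\]
Moreover $\|Z^\alpha\wh H\|_2\lesssim\|H\|_2$ and $\sum t_\nu^{-2n}\lesssim(\ve\ka^{1/2})^m$. Now (1) follows from Lemma \ref{lem:sector} and Cauchy--Schwarz.

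The same argument with $\ve=1$ and without $\Dd$ gives the first bound in (2) for $p=1$. Interpolate with the trivial case $p=2$. For the second bound, write $P$ as another cutoff composed with averaging over balls of radius $c/\ka$.
\end{proof}

\subsection{Summing over frequencies}
If $h_\ka$ has spectrum in $\{\lb\xi\rb\eqsim\ka\}$, then the supports of the $Wh_\ka$ have bounded overlap. Hence
\begin{equation}\label{eq:lp}
\Big\|\sum_\ka h_\ka\Big\|_{\HH p}^p\lesssim\sum_\ka\|h_\ka\|_{\HH p}^p\qquad(1\le p\le2).
\end{equation}
The next lemma is a substitute for the reverse inequality. It will give the endpoints in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:sum}
Let $1\le p\le2$ and $\vt>0$. Let $S_\la$ be linear maps into a normed space such that $\|S_\la F\|\le(\la^{1/2}\vr)^{-\vt}\|F\|_{p,\vr}$ for all $F$ of scale $\la$ and all $\vr\in[\la^{-1/2},1]$. Then $\sum_\la\|S_\la F_\la\|^p\lesssim\|F\|_{T^p}^p$.
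\end{lemma}

\begin{proof}
We begin with the stopping time argument of \cite{CMS}. Let $O_i=\{\mathcal AF>2^i\}$, and let $O_i^*$ be the union of the balls $B$ with $|B\cap O_i|>|B|/2$. Then $|O_i^*|\lesssim|O_i|$. Let $\delta_i$ be the distance to the complement of $O_i^*$, and let $F^i$ be the restriction of $F$ to $\{\delta_{i+1}(z)<\sqrt\sigma\le\delta_i(z)\}$. Then $F=\sum F^i$ almost everywhere. On this set $B_{\sqrt\sigma}(z)$ lies in $O_i^*$, and at least half of it lies outside $O_{i+1}$. Hence
\[
\|F^i\|_2^2\lesssim\int_{O_i^*\setminus O_{i+1}}(\mathcal AF)^2\lesssim4^i|O_i| .
\]

Let $J=J(\la)$ be the largest integer with $2^J\le\la^{1/2}$. Split $F^i_\la=\sum_{j=0}^JF_\la^{i,j}$ so that $\la^{1/2}\delta_i\eqsim2^j$ on the support of $F_\la^{i,j}$ for $j<J$, and $\la^{1/2}\delta_i\gtrsim2^J$ for $j=J$. Put $\vr=2^j\la^{-1/2}$. For small $c$, the $c\vr$-neighbourhoods of these supports in $S^*$ lie in $O_i^*$. For fixed $i,j$ they have bounded overlap as $\la$ varies. So H\"older's inequality gives
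\[
\sum_\la\|F_\la^{i,j}\|_{p,\vr}^p\lesssim|O_i^*|^{1-\frac p2}\|F^i\|_2^p\lesssim2^{ip}|O_i| .
\]
The functions $F^i$ have disjoint supports and $p\le2$. Therefore
\[
\sum_\la\Big\|\sum_iF_\la^{i,j}\Big\|_{p,\vr}^p\lesssim\sum_i2^{ip}|O_i|\lesssim\|F\|_{T^p}^p
\]
for each $j$. The hypothesis provides a factor $2^{-j\vt}$, and we can sum over $j$.
\end{proof}

\subsection{Geometry of the phase}
Fix a phase $\Phi$ of class $r\ge2$, and set $Y=\nabla_\eta\Phi$ and $\Xi=\nabla_x\Phi/|\nabla_x\Phi|$. By Definition \ref{def:phase} and homogeneity, $|\nabla_x\Phi|\eqsim|\eta|$, and $Y$ and $\Xi$ are Lipschitz on $\Rn\times S^{n-1}$. The maps $Y(\cdot,\w)$ and $\Xi(x,\cdot)$ are uniformly bi-Lipschitz, and hence onto by invariance of domain. Euler's identity $\Phi(x,\w)=Y(x,\w)\cdot\w$ and Taylor's formula give
\begin{equation}\label{eq:taylor}
\begin{aligned}
\Phi(x,\w)&=Y(x,\nu)\cdot\w+O(|\w-\nu|^2),\\
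\Phi(x,\w)&=\Phi(x_0,\w)+\nabla_x\Phi(x_0,\w)\cdot(x-x_0)+O(|x-x_0|^2).
\end{aligned}
\end{equation}
It follows that
\[
\nu\cdot(Y(x',\nu')-Y(x,\nu))=\nabla_x\Phi(x,\nu)\cdot(x'-x)+O(|x-x'|^2+|\nu-\nu'|^2).
\]
So $\hat\chi:(Y(x,\nu),\nu)\mapsto(x,\Xi(x,\nu))$ is a bi-Lipschitz bijection of $(S^*,d)$. Finally, for $u\ge0$ and $\delta>0$, the substitution $y=Y(x,\w)$ yields
\begin{equation}\label{eq:slab}
\int_{|x-x_0|<\delta}u(\Phi(x,\w))\ud x\lesssim\delta^m\int_{|t-\Phi(x_0,\w)|\lesssim\delta}u(t)\ud t .
\end{equation}

\section{Decomposition of the operator}\label{sec:decomp}

Let $\phi\in C_c^\infty(\R^{2n})$ have integral one and vanishing moments of orders $1,\ldots,\lceil r\rceil+1$. For $\mu\ge1$ put $\phi_\mu=(C\mu)^{2n}\phi(C\mu\,\cdot)$, with $C$ large, and $\Phi^\mu(x,\eta)=|\eta|(\phi_\mu*\Phi)(x,\hat\eta)$. The standard estimates for mollifiers give, for $|\eta|\eqsim1$,
\begin{equation}\label{eq:smooth}
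\begin{gathered}
|\partial^\alpha(\Phi^\mu-\Phi)|\lesssim\mu^{|\alpha|-2}\quad(|\alpha|\le1),\qquad|\partial^\alpha\Phi^\mu|\lesssim\mu^{|\alpha|-2}\quad(|\alpha|\ge2),\\
|\partial^\alpha(\Phi^{2\mu}-\Phi^\mu)|\lesssim\mu^{|\alpha|-r}\quad(\text{all }\alpha),\qquad|\nabla_x\Phi^\mu|\eqsim1 .
\end{gathered}
\end{equation}
The growth of $\Phi$ in $x$ is harmless here. Near a point $x_0$ one may subtract $Y(x_0,e_1)\cdot\eta$, which the construction leaves unchanged.

For $\la\ge2$ write $\Phi_\la:=\Phi^{\sqrt\la}$. Then, for $|\eta|\eqsim\la$,
\begin{equation}\label{eq:philambda}
|\partial_x^\alpha\partial_\eta^\beta\Phi_\la|\lesssim\la^{(|\alpha|-|\beta|)/2}\qquad(|\alpha|+|\beta|\ge2),
\end{equation}
and the same bound holds for $\Phi_\la-\Phi$ when $|\alpha|+|\beta|\le1$.

For $\ve\ge\la^{-1/2}$, write $c\in S(\la,\ve)$ if
\[
|\partial_x^\alpha\partial_\eta^\beta(\eta\cdot\nabla_\eta)^kc(x,\eta)|\lesssim(\ve\la)^{|\alpha|}\ve^{|\beta|}\qquad(\la/2\le|\eta|\le2\la),
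\]
with constants independent of all parameters. We call the inequalities with $\alpha=0$ the \emph{$\eta$-bounds}. These classes are algebras, and they increase with $\ve$. If $c$ vanishes for all other $\eta$, define the \emph{block}
\[
T_cf(x):=\int_{\Rn}e^{i\Phi_\la(x,\eta)}c(x,\eta)\wh f(\eta)\ud\eta .
\]

Let $\ve=2^j\la^{-1/2}$ with $j\ge1$, and $\mu=\ve\la$. By \eqref{eq:smooth}, $\Phi^\mu-\Phi^{\mu/2}\in\la\mu^{-r}S(\la,\ve)$, and $\la\mu^{-r}\le4^{-j}$. Hence $\Phi^{\mu/2}-\Phi_\la\in S(\la,\ve)$. Summing the differences $e^{i\Phi^\mu}-e^{i\Phi^{\mu/2}}$ gives
\begin{equation}\label{eq:tele}
TP_\la=T_{a\Psi_\la}+\sum_\ve\la(\ve\la)^{-r}T_{c_{\la,\ve}},
\end{equation}
where $a\Psi_\la\in S(\la,\la^{-1/2})$ and $c_{\la,\ve}\in S(\la,\ve)$.

Let $\wt P_\la=\wt\Psi(D/\la)$, where $\wt\Psi\in C_c^\infty(\Rn\setminus\{0\})$ equals one near all values of $\la^{-1}\nabla_x\Phi_\la$ on $\la/2\le|\eta|\le2\la$.

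\begin{lemma}\label{lem:freq}
Let $c\in S(\la,\ve)$. If $\ve\le1$, then $T_c=\wt P_\la T_c+\ve^NT_{c'}$ with $c'\in S(\la,1)$. If $\ve\ge1$, then $\Delta^NT_c=(\ve\la)^{2N}T_{c'}$ with $c'\in S(\la,\ve)$.
\end{lemma}

\begin{proof}
The second claim follows by differentiation. For the first, the symbol of $\wt P_\la T_c$ is $\int\mathcal F^{-1}\wt\Psi(v)e^{-iv\cdot\nabla_x\Phi_\la/\la}G\ud v$, where
\[
G=c(x-\tfrac v\la,\eta)\exp\Big(\frac i{\la^2}\int_0^1(1-t)\,\partial^2_{xx}\Phi_\la(x-\tfrac{tv}\la,\eta)v\cdot v\ud t\Big).
\]
By \eqref{eq:philambda}, $\partial_v^\alpha G\in\ve^{|\alpha|}S(\la,1)$, with constants growing polynomially in $v$. Expand $G$ about $v=0$. By the choice of $\wt\Psi$, the Taylor polynomial contributes exactly $c$. The remainder contributes an element of $\ve^NS(\la,1)$.
\end{proof}

Apply the lemma to the first term of \eqref{eq:tele} and to the terms with $\ve<1$. The errors add up to $\la^{1-r}$ times a block with $\ve=1$. After rounding the values $\ve\ge1$ up to powers of two and renaming the symbols, we have
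\begin{equation}\label{eq:decomp}
T=TP_1+T^{\rm main}+T^{\rm near}+T^{\rm far},\qquad T^{\rm main}=\sum_{\la\ge2}\wt P_\la T_{a\Psi_\la},
\end{equation}
\[
T^{\rm near}=\sum_{\la\ge2}\sum_{\ve<1}\la(\ve\la)^{-r}\wt P_\la T_{c_{\la,\ve}},\qquad
T^{\rm far}=\sum_{\la\ge2}\sum_{\ve\ge1}\la(\ve\la)^{-r}T_{c_{\la,\ve}} .
\]
For $\ve>1$ the $x$-support of $c_{\la,\ve}$ is contained in that of $a$.

\section{Estimates for a single block}\label{sec:blocks}

Throughout this section $c\in S(\la,\ve)$ and $A:=\ve\la^{1/2}$. For $\ve\ge1$ we put $L:=\ve$. If $c$ vanishes for $x$ outside a fixed ball, we may instead take $L:=1$.

\subsection{Domination by a positive operator}
Fix $b_0\in C_c^\infty(0,\infty)$ equal to one on $[\frac12,2]$. Set $w_\la(t)=\la\lb\la t\rb^{-N}$, and
\[
\Ra f(t,\w)=\int_0^\infty e^{it\tau}b_0(\tfrac\tau\la)\wh f(\tau\w)\tau^m\ud\tau,\qquad\B u(x)=\int_{S^{n-1}}u(\Phi(x,\w),\w)\ud\w .
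\]
By Plancherel, $\|\Ra f\|_2\lesssim\la^{m/2}\|f\|_2$. Convolutions with $w_\la$ are taken in $t$.

\begin{lemma}\label{lem:dom}
Let $\wh f$ be smooth, $y_0\in\Rn$ and $f_\beta(y):=(\frac{y-y_0}\ve)^\beta f(y)$. For each integer $K\ge0$,
\[
|T_cf(x)|\lesssim\sum_{|\beta|\le K}\int_{S^{n-1}}\Big\lb\frac{Y(x,\w)-y_0}\ve\Big\rb^{-K}(w_\la*|\Ra f_\beta|)(\Phi(x,\w),\w)\ud\w .
\]
This uses only the $\eta$-bounds for $c(x,\cdot)$ on a cone containing $\supp\wh f$.
\end{lemma}

\begin{proof}
Put $q=(\nabla_\eta\Phi_\la-y_0)/\ve$. It is homogeneous of degree zero, and $|\partial_\eta^\beta q|\lesssim\ve^{|\beta|}$ for $\beta\ne0$. Integrate by parts $K$ times with $\lb q\rb^{-2}(1-i\ve^{-1}q\cdot\nabla_\eta)$, which preserves $e^{i(\Phi_\la-y_0\cdot\eta)}$. This gives $T_cf=\sum T_{c_\beta}f_\beta$ with $|(\eta\cdot\nabla_\eta)^kc_\beta|\lesssim\lb q\rb^{-K}$.

Pass to polar coordinates. The inverse Fourier transform of $\tau\mapsto c_\beta(x,\tau\w)$ is $O(\lb q\rb^{-K}w_\la)$. This proves the claim with $\Phi_\la$ in place of $\Phi$. The two versions are equivalent, because $|\Phi_\la-\Phi|\lesssim\la^{-1}$ and $|\nabla_\eta\Phi_\la-Y|\lesssim\ve$ on the unit sphere.
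\end{proof}

\begin{proposition}\label{prop:L2}
The norm of $T_c$ on $L^2$ is $O(A^m)$ for $\ve\le1$, and $O((\ve\la)^{m/2})$ for $\ve\ge1$.
\end{proposition}

\begin{proof}
We may assume that $\wh f$ is supported where $\la/2\le|\eta|\le2\la$. Suppose first that it is also supported in a cone $|\hat\eta-\nu|\lesssim\ve$, which is no restriction if $\ve\ge1$. Take a partition of unity $1=\sum_{j\in\Z^n}\phi(\cdot/\ve-j)$ with $\wh\phi\in C_c^\infty$. Multiplication by these functions enlarges the spectrum by $O(1/\ve)=O(\ve\la)$. Apply Lemma \ref{lem:dom} to each piece with $y_0=\ve j$, and use Cauchy--Schwarz in $j$ and $\w$. We get
\[
|T_cf(x)|^2\lesssim\min(\ve,1)^m\sum_j\lb\ve^{-1}Y(x,\nu)-j\rb^{-N}\B(u_j^2)(x),
\]
where $\sum\|u_j\|_2^2\lesssim\la^m\|f\|_2^2$. By \eqref{eq:slab}, $\|T_cf\|_2^2\lesssim(\ve\min(\ve,1)\la)^m\|f\|_2^2$, as required.

Now let $\ve<1$. We may assume that $\wh f$ is supported in a cone of small fixed aperture. Split $f$ orthogonally into pieces $f^\nu$ with spectra in cones of aperture $\ve$. It suffices to prove
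\begin{equation}\label{eq:orth}
|\lb T_cf^{\nu'},T_cf^\nu\rb|\lesssim(\ve/\delta)^NA^{2m}\|f^\nu\|_2\|f^{\nu'}\|_2\qquad(\delta:=|\nu-\nu'|\gg\ve).
\end{equation}
The component of $\nabla_x\Phi_\la(x,\nu')$ orthogonal to $\nabla_x\Phi_\la(x,\nu)$ has length comparable to $\delta$. Its direction $V(x)$ satisfies $|\partial^\alpha V|\lesssim\la^{|\alpha|/2}$. Put $X=(\ve\la)^{-1}V\cdot\nabla_x$. Then
\[
X\Phi_\la=(\ve\la)^{-1}V\cdot\big(\nabla_x\Phi_\la(x,\eta)-|\eta|\nabla_x\Phi_\la(x,\nu)\big).
\]
By \eqref{eq:philambda}, this function lies in $S(\la,\ve)$ on the cone around $\nu$. On the cone around $\nu'$ it lies in $\frac\delta\ve S(\la,\ve)$ and is comparable to $\delta/\ve$. Hence
\[
XT_cf^\nu=T_{c_1}f^\nu,\qquad T_cf^{\nu'}=\tfrac\ve\delta(XT_{c_2}+T_{c_3})f^{\nu'},
\]
with $c_1,c_2,c_3\in S(\la,\ve)$. Integrate by parts $N$ times and apply the first step. This gives \eqref{eq:orth}.
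\end{proof}

\subsection{Estimates on $\HH1$}

\begin{proposition}\label{prop:forward}
Let $F$ have scale $\la$, let $\la^{-1/2}\le\vr\le\min(\ve,1)$ and put $R=\la^{1/2}\vr$. Let $P$ be a cutoff at frequency $\ka$. Then $\|PT_cW^*F\|_{\HH1}\lesssim MR^{-m/2}\|F\|_{1,\vr}$, where
\[
M=\begin{cases}A^{3m/2}&\text{if }\ve\le1\text{ and }\ka=\la,\\ L^m\la^{3m/4}(1+\la/\ka)^{1/4}&\text{if }\ve\ge1\text{ and }\ka\ge\la^{1/4}.\end{cases}
\]
\end{proposition}

\begin{proof}
We may assume that $\|F\|_2=1$ and that $F$ is supported over one ball $B_\vr(y_0,\nu_0)$, so that $\|F\|_{1,\vr}\eqsim\vr^n$. After subtracting $y_0\cdot\eta$ from $\Phi$ we have $y_0=0$. Let $f=W^*F$, $(x_0,\w_0)=\hat\chi(0,\nu_0)$ and $z=Y(x,\nu_0)$. Then $|z|\eqsim|x-x_0|$.

Put $H=\Dd^nT_cf$ in the first case, with $\Dd$ as in Lemma \ref{lem:boxes}, and $H=T_cf$ in the second. On the cone $|\hat\eta-\nu_0|\lesssim\vr$ one has $|\nabla_x^\perp\Phi_\la|\lesssim\ve\la\lb z/\ve\rb$. So in both cases $H=T_{c'}f$, where $c'$ obeys the $\eta$-bounds on this cone up to a factor $\lb z/\ve\rb^{2n}$.

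On the same cone $\hat\eta=\nu_0+O(\vr)$, and $\la^{-1}\le\vr^2$. Hence \eqref{eq:mol}, with direction $\nu_0$, and Plancherel show that
\[
u:=\lb t/\vr^2\rb^2\sum_{|\beta|\le K}w_\la*|\Ra f_\beta|\qquad\text{satisfies}\qquad\|u\|_2^2\lesssim\la^m .
\]
By \eqref{eq:taylor}, $\Phi(x,\w)=z\cdot\w+O(\vr^2)$ for the relevant $\w$. Lemma \ref{lem:dom} and Cauchy--Schwarz now give
\[
|H(x)|^2\lesssim\lb z/\ve\rb^{-N}\B(u^2)(x)\int_{|\w-\nu_0|\lesssim\vr}\lb z\cdot\w/\vr^2\rb^{-4}\ud\w .
\]
Let $E_\delta=\{\delta\le\vr+|z|<2\delta\}$ for $\delta=\vr,2\vr,4\vr,\ldots$. On $E_\delta$ we have $z\cdot\w=z\cdot\nu_0+O(\vr\delta)$. For $k\geq1$, the part of the cap where $|z\cdot\w|\le k\vr^2$ has measure $O(k\vr^n/\delta)$. As $z\cdot\nu_0=\Phi(x,\nu_0)$, we conclude that
\begin{equation}\label{eq:Hpoint}
|H(x)|^2\lesssim\lb\delta/\ve\rb^{-N}\frac{\vr^n}\delta\Big\lb\frac{\Phi(x,\nu_0)}{\vr\delta}\Big\rb^{-2}\B(u^2)(x)\qquad(x\in E_\delta).
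\end{equation}

In the first case use the boxes $U$ of Lemma \ref{lem:boxes}(1). On a box meeting $E_\delta$, the function $\Phi(\cdot,\nu_0)$ varies by $O(\ell)$, where $\ell=\vr(\ve+\delta)$. By \eqref{eq:slab}, with the sum taken over these boxes,
\[
\sum_U|U|\sup_U\lb\Phi(\cdot,\nu_0)/\ell\rb^{-2}\lesssim\delta^m\ell,\qquad\int_{E_\delta}\B(u^2)\lesssim\delta^m\la^m .
\]
Thus \eqref{eq:Hpoint} and Cauchy--Schwarz give
\[
\sum_U|U|^{1/2}\|H\|_{L^2(U\cap E_\delta)}\lesssim\lb\delta/\ve\rb^{-N}\big(\delta^{2m-1}\ell\vr^n\la^m\big)^{1/2}.
\]
The sum over $\delta$ is $O(\ve^m\la^{m/2}\vr^{n-m/2})$. After multiplication by $\ve^{m/2}$ this equals $A^{3m/2}R^{-m/2}\vr^n$, as claimed.

In the second case use Lemma \ref{lem:boxes}(2), with cubes of side $\ka^{-1/2}$ and $\ell=\vr\delta+\ka^{-1/2}$. The set $E_\delta\cap\supp H$ has diameter $O(\delta_*)$, where $\delta_*=\delta$ in general and $\delta_*=\min(\delta,1)$ if $c$ has compact support in $x$. The same argument bounds the contribution of $E_\delta$ by
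\[
\lb\delta/\ve\rb^{-N}\big((\delta_*+\ka^{-1/2})^m\,\ell\,\delta^{-1}\delta_*^m\vr^n\la^m\big)^{1/2}.
\]
Put $G=((\vr+\ka^{-1/2})\vr^n\la^m)^{1/2}$. The terms with $\delta\ge1$ add up to $O(L^mG)$; note that only $O(1)$ of them occur in the compactly supported case. There are $O(\log\la)$ terms with $\delta<1$, each of size $O((\delta+\ka^{-1/2})^{1/2}G)$. Their sum is $O(G)$ because $\ka\ge\la^{1/4}$. Finally, $G\lesssim(1+\la/\ka)^{1/4}\la^{3m/4}R^{-m/2}\vr^n$.
\end{proof}

\begin{proposition}\label{prop:adjoint}
Let $F$ have scale $\ka$, let $\ka^{-1/2}\le\vr\le\min(\ve,1)$ and put $R=\ka^{1/2}\vr$. Let $P$ be a cutoff at frequency $\ka$. Then $\|T_c^*PW^*F\|_{\HH1}\lesssim MR^{-m/2}\|F\|_{1,\vr}$, where
\[
M=\begin{cases}A^{3m/2}&\text{if }\ve\le1\text{ and }\ka=\la,\\ \ve^{n/2}\la^{m/2}\ka^{m/4}(1+\ka/\la)^{1/3}&\text{if }\ve\ge1.\end{cases}
\]
\end{proposition}

\begin{proof}
We may assume that $\|F\|_2=1$ and that $F$ is supported over $B_\vr(0,\w_0)$. Then $h=PW^*F$ satisfies \eqref{eq:mol}. For $\w\in S^{n-1}$ and $\nu\in\Theta_\la$ put
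\[
\delta(\w)=\vr+|\Xi(0,\w)^\perp|,\qquad\ell_\nu=\ve\la^{-1/2}+\vr\delta(\nu).
\]
Up to a constant, a translate of $\chi_\nu(D)T_c^*h$ has Fourier transform
\[
g_\nu(\eta)=\chi_\nu(\eta)\int e^{-i(\Phi_\la(x,\eta)-Y(0,\nu)\cdot\eta)}\,\overline{c(x,\eta)}\,h(x)\ud x .
\]

If $\ve\le1$, put $q=(\ve\la)^{-1}\nabla_x^\perp\Phi_\la$ and integrate by parts $N$ times with the operator $\lb q\rb^{-2}(1+i(\ve\la)^{-1}q\cdot\nabla_x^\perp)$. By \eqref{eq:philambda}, the new amplitudes obey the $\eta$-bounds with an extra factor $\lb q\rb^{-N}\lesssim\Omega(x)^N\lb\delta(\nu)/\ve\rb^{-N}$. The derivatives falling on $h$ are controlled by \eqref{eq:mol}. If $\ve\ge1$, this step is unnecessary, since $\delta(\nu)\lesssim\ve$.

Next we apply \eqref{eq:bern}, for a box with side $\ell_\nu$ in the direction $\nu$ and other sides $\ve$. On the sector, $\Phi_\la(x,\eta)-Y(x,\nu)\cdot\eta$ obeys the $\eta$-bounds, so its exponential can be absorbed into the amplitude. Applying $\nu\cdot\nabla_\eta=\hat\eta\cdot\nabla_\eta+(\nu-\hat\eta)\cdot\nabla_\eta$ to the amplitude gives a factor $\ve\la^{-1/2}$. The remaining phase is linear in $\eta$, and by \eqref{eq:taylor},
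\[
|Y(x,\nu)-Y(0,\nu)|\lesssim\ve\Omega(x),\qquad|\nu\cdot(Y(x,\nu)-Y(0,\nu))|\lesssim\vr\delta(\nu)\Omega(x)^2 .
\]
So $Z^\alpha g_\nu$ has the same form as $g_\nu$, at the cost of a power of $\Omega$.

Apply Plancherel on the ray through $\w$, followed by Cauchy--Schwarz in $x$ and \eqref{eq:mol}. This gives
\[
\int_0^\infty|Z^\alpha g_\nu(\tau\w)|^2\ud\tau\lesssim\lb\delta(\nu)/\ve\rb^{-N}\sup_t\int w_\la(\Phi(x,\w)-t)\,\Omega(x)^{-N}\ud x .
\]
We claim that the supremum is $O(\vr^n/\delta(\w))$. The weight $\Omega$ is essentially constant on balls of radius $\vr^2$. By \eqref{eq:slab}, we may therefore replace $w_\la$ by $\vr^{-2}\ind_{[-C\vr^2,C\vr^2]}$. If $|\Phi(x,\w)-t|\lesssim\vr^2$ and $\Omega(x)\le k$, then \eqref{eq:taylor} confines $\nabla^\perp_x\Phi(0,\w)\cdot x$ to an interval of length $O(k^2\vr^2)$. The set of such $x$ has measure $O(k^{n+1}\vr^{n+2}/\delta(\w))$, and the claim follows. Hence
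\[
\|\chi_\nu(D)T_c^*h\|_1\lesssim\lb\delta(\nu)/\ve\rb^{-N}\Big(\ve^m\ell_\nu\la^m\vr^n\int_{|\w-\nu|\lesssim\la^{-1/2}}\frac{\mathrm d\w}{\delta(\w)}\Big)^{1/2}.
\]

Put $\delta_\nu=\delta(\nu)+\la^{-1/2}$. Since $\Xi(0,\cdot)$ is bi-Lipschitz, the last integral is at most a multiple of $\la^{-m/2}\delta_\nu^{-1}\log(2+\ka/\la)$, and there are $O((\la^{1/2}\delta)^m)$ indices $\nu$ with $\delta_\nu\le\delta$. Also $\ell_\nu\lesssim\ve\vr(1+\ka/\la)^{1/2}\lb\delta(\nu)/\ve\rb$. Summing over $\nu$ and using Lemma \ref{lem:sector}, we obtain
\[
\|T_c^*h\|_{\HH1}\lesssim\ve^{n/2}\min(\ve,1)^{m-\frac12}\la^{m/2}(1+\ka/\la)^{1/3}\vr^{n-\frac m2}.
\]
This proves both cases.
\end{proof}

\subsection{A bound for all output frequencies}
The exponent $\gamma(p)$ enters through the next estimate.

\begin{proposition}\label{prop:gamma}
Let $r>\frac{n+1}2$, $\ve\ge1$ and $1\le p\le2$. If $F$ has scale $\la$ and $P$ is a cutoff at frequency $\ka$, then
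\[
\|PT_cW^*F\|_{\HH p}\lesssim L^{m/p}\la^{\frac m2+s(p)}\ka^{\gamma(p)_+}\|F\|_{L^p}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} The operators $TP_\la$, $\la\ge2$, are uniformly bounded on $L^2$. To see this, apply Proposition \ref{prop:L2} to \eqref{eq:tele}. A term with $\ve\ge1$ has norm $O(\la^{\frac{n+1}2-r}\ve^{\frac m2-r})$. A term with $\ve<1$ has norm $O(A^{-1})$ if $n=2$, and $O((\ve\la)^{\frac{n+1}2-r})$ if $n\ge3$. These bounds are summable in $\ve$.

\emph{Step 2.} We show that, for $u\ge0$ and every ball $B$ of radius comparable to $L$,
\begin{equation}\label{eq:Bu}
[\ind_BM_\ka\B u]_{p,\ka}\lesssim L^{m/p}\ka^{\gamma(p)_+}\|u\|_p .
\end{equation}
Let $b>0$ be a Schwartz function on $\R$ with compact spectrum. By \eqref{eq:slab}, $M_\ka\B u\lesssim\B u'$, where $u'=\ka b(\ka\,\cdot)*u$. Write $u'=\sum_{\theta\lesssim\ka}\Delta_\theta u'$, where $\Delta_\theta$ is the multiplier in $t$ with symbol $\Psi_\theta(\tau e_1)$. We claim that
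\begin{equation}\label{eq:theta}
[\ind_B\B\Delta_\theta v]_{p,\ka}\lesssim L^{m/p}\theta^{-m/p'}\max(1,\theta\ka^{-1/2})^{\frac1p-\frac12}\|v\|_p .
\end{equation}
It suffices to check this for $p=1$ and $p=2$.

For $p=1$, Minkowski's inequality reduces matters to the single function $x\mapsto w_\theta(\Phi(x,\w)-t)$. Let $\theta'=\min(\theta,\ka^{1/2})$. By \eqref{eq:slab}, its mean square on a cube $U$ of side $\ka^{-1/2}$ is $O(\frac\theta{\theta'}\inf_Uw_{\theta'}(\Phi(\cdot,\w)-t)^2)$. A second application of \eqref{eq:slab}, on a dilate of $B$, gives \eqref{eq:theta}.

For $p=2$ and $\theta=1$ use \eqref{eq:slab} directly. For $\theta\ge2$, the positive frequencies contribute to $\B\Delta_\theta v$ a multiple of
\[
\int e^{i\Phi(x,\eta)}\Psi_\theta(\eta)|\eta|^{-m}\wh v(|\eta|,\hat\eta)\ud\eta .
\]
This has $L^2$ norm $O(\theta^{-m/2}\|v\|_2)$, by Step 1 with $a=1$. The negative frequencies are treated by conjugation.

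Now sum \eqref{eq:theta} over $\theta$, leaving aside the factor $L^{m/p}\|v\|_p$. The terms with $\theta\le\ka^{1/2}$ give $O(1)$ for $p>1$, and $O(\log2\ka)$ for $p=1$. The others form a geometric progression from $\ka^{-m/(2p')}$ to $\ka^{\gamma(p)}$. If its ratio is one, then both exponents are negative. This proves \eqref{eq:Bu}.

\emph{Step 3.} Let $F^Q$ be the restriction of $F$ to the points over a cube $Q\subseteq\Rn$ with side $\ve$ and centre $y_Q$. In the notation of Lemma \ref{lem:dom}, with $y_0=y_Q$,
\begin{equation}\label{eq:Rp}
\|\Ra(W^*F^Q)_\beta\|_p\lesssim\la^{\frac m2+s(p)}\|F^Q\|_{L^p}.
\end{equation}
For $p=2$ this follows as in \eqref{eq:mol}. For $p=1$ it suffices to consider one wave packet, centred at $(y,\nu)$ with $y\in Q$. It contributes $O(\la^{5m/4}w_\la(t-y\cdot\w))$ for $|\w-\nu|\lesssim\la^{-1/2}$ and zero otherwise, which has integral $O(\la^{3m/4})$. Interpolation gives \eqref{eq:Rp}. For $\beta=0$ the restriction to $Q$ is not needed.

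If $c$ has compact support in $x$, the proposition now follows from Lemma \ref{lem:boxes}(2), Lemma \ref{lem:dom} with $K=0$, and \eqref{eq:Bu}. In general, near a cube $Q'$ with side $\ve$ and centre $x_{Q'}$, Lemma \ref{lem:dom} gives $|T_cW^*F|\lesssim\B u_{Q'}$, where
\[
u_{Q'}=\sum_Q\Big\lb\frac{Y(x_{Q'},e_1)-y_Q}\ve\Big\rb^{-n-1}\sum_{|\beta|\le n+1}w_\la*|\Ra(W^*F^Q)_\beta| .
\]
Apply \eqref{eq:Bu} on each $Q'$, and sum the $p$-th powers using Schur's test and \eqref{eq:Rp}.
\end{proof}

\section{Boundedness}\label{sec:bdd}

\subsection{The principal part}

\begin{lemma}\label{lem:kernel}
Let $c\in S(\la,\la^{-1/2})$ and let $P$ be a cutoff at frequency $\la$. The kernel of $WPT_cW^*$ has scale $\la$ in both variables. At $((x,\w,\sigma),(y,\nu,\tau))$ it is bounded by a multiple of
\[
\la^n\sum_\pm\big(1+\la\,d((x,\pm\w),\hat\chi(y,\nu))^2\big)^{-N}.
\]
\end{lemma}

\begin{proof}
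We may take $y=0$. Let $f=\mathcal F^{-1}\psi_{\nu,\tau}$, and use the notation in the proof of Proposition \ref{prop:forward} with $\nu_0=\nu$ and $\ve=\vr=\la^{-1/2}$. Then $\Ra f_\beta$ is $O(\la^{5m/4}w_\la(t))$, and it is supported over a cap of radius $O(\la^{-1/2})$. By Lemma \ref{lem:dom} and \eqref{eq:taylor}, for each $k$,
\[
|\Dd^kT_cf(x)|\lesssim\la^{n-\frac m4}\Omega(x-x_0)^{-N}.
\]
For $k$ large, the symbol estimates in the proof of Lemma \ref{lem:boxes} bound the convolution kernel of $\psi_{\w,\sigma}(D)P\Dd^{-k}$ by $\la^{\frac m4+\frac{n+1}2}\lb\la^{1/2}\w^\perp\rb^{-N}\Omega^{-N}$. Now convolve the two bounds, noting that $\int\Omega^{-N}\eqsim\la^{-\frac{n+1}2}$.
\end{proof}

\begin{proposition}\label{prop:fixedA}
Fix $A\ge1$. For $\la\ge\max(A^2,2)$, let $c_\la\in S(\la,A\la^{-1/2})$ and let $P'_\la$ be a cutoff at frequency $\la$. Then $S=\sum_\la P'_\la T_{c_\la}$ has norm $O(A^{3m/2}\log2A)$ on $\HH p$, for all $1\le p\le\infty$.
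\end{proposition}

\begin{proof}
By Proposition \ref{prop:L2} and orthogonality, $S$ and its subsums have norm $O(A^m)$ on $L^2$. Lemma \ref{lem:kernel} with $N=n+1$ involves finitely many derivatives of the symbol. So it applies to $c_\la$ with an extra factor $A^{N_1}$, for some $N_1=N_1(n)$.

Let $F$ be an atom over a ball $B$ with radius $\vr$, and let $(x_0,\w_0)$ be the image of its centre under $\hat\chi$. Only terms with $\la\vr^2\gtrsim1$ contribute to $SW^*F$. There are $O(\log2A)$ of these with $\la\vr^2\le A^{N_1}$. Each has norm $O(A^{3m/2})$ in $\HH1$, by Proposition \ref{prop:forward} with $R=1$.

Let $G$ be the wave packet transform of the sum of the other terms. It is supported where $\sigma\lesssim\vr^2$. Let $B^*$ be the union of the two balls of radius $C\vr$ around $(x_0,\pm\w_0)$. Then $\|\ind_{B^*}G\|_{T^1}\lesssim|B|^{1/2}\|G\|_2\lesssim A^m$. Since $\hat\chi$ is Lipschitz, Lemma \ref{lem:kernel} and Minkowski's inequality give
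\[
\|(1-\ind_{B^*})G\|_{T^1}\lesssim\sum_{\la\vr^2>A^{N_1}}A^{N_1}(\la\vr^2)^{-1}\|F_\la\|_{L^1}\lesssim1 .
\]
This proves the case $p=1$. The same argument applies to $S^*$, with $\hat\chi^{-1}$ and Proposition \ref{prop:adjoint}. Duality and interpolation complete the proof.
\end{proof}

\subsection{Sufficiency in Theorem \ref{thm:main}}
Let $r$ be admissible for $p$, so that in particular $r>\frac{n+1}2$. Assume either that $a$ has compact support in $x$ or that $r>m/p$. Abbreviate $s=s(p)$, $r_0=r_0(p)=1+\frac m2+s$ and $\gamma=\gamma(p)$. We estimate the terms of \eqref{eq:decomp} on $f=W^*F$, where $F=Wf$. For $p>2$ we estimate the adjoints of $T^{\rm near}$ and $T^{\rm far}$ on $\HH{p'}$ instead.

The term $TP_1$ is treated in Lemma \ref{lem:low}, and $T^{\rm main}$ is covered by Proposition \ref{prop:fixedA} with $A=1$.

\subsubsection*{The term $T^{\rm near}$}
We have $\la(\ve\la)^{-r}\le A^{-2}$, where $A=\ve\la^{1/2}$ is a power of two. For $n=2$, Proposition \ref{prop:fixedA} therefore gives the convergent series $\sum_AA^{-1/2}\log2A$.

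Let $n\ge3$ and $q=\min(p,p')$. Let $S_{\la,\ve}$ be a summand of $T^{\rm near}$ if $p\le2$, and its adjoint if $p>2$. Let $\la^{-1/2}\le\vr\le1$ and $R=\la^{1/2}\vr$. Interpolate Proposition \ref{prop:L2} with Proposition \ref{prop:forward} or \ref{prop:adjoint}, applied with the radius $\min(\vr,\ve)\ge\ve\vr$. For $F$ of scale $\la$ and $0\le\vt\le2s$, this gives
\begin{align*}
\|S_{\la,\ve}W^*F\|_{\HH q}&\lesssim\la(\ve\la)^{-r}A^{m+2s}(\ve R)^{-\vt}\|F\|_{q,\vr}\\
&=(\ve\la)^{r_0-r}\ve^{r_0-2-\vt}R^{-\vt}\|F\|_{q,\vr}.
\end{align*}
If $p=2$, then $r>r_0\ge2$. Since $\ve\la\ge\la^{1/2}$, the sum over $\la$ and $\ve$ converges absolutely. If $p\ne2$, then $r\ge r_0>2$. Take $\vt>0$ small, sum over $\ve$, and apply Lemma \ref{lem:sum} and \eqref{eq:lp}.

\subsubsection*{The term $T^{\rm far}$}
Let $T_\la$ be the part of $T^{\rm far}$ with a given $\la$, so that $T^{\rm far}=\sum_{\ka,\la}P_\ka T_\la$. By Lemma \ref{lem:freq}, each estimate in Section \ref{sec:blocks} for $P_\ka T_c$ or its adjoint, with $\ve\ge1$, holds with an additional factor $\lb\ka/(\ve\la)\rb^{-N}$.

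First let $p>2$. Let $F$ have scale $\ka$ and put $R=\ka^{1/2}\vr$. Interpolating Propositions \ref{prop:L2} and \ref{prop:adjoint} and using $r\ge r_0$, we find
\begin{align*}
\|T_\la^*P_\ka W^*F\|_{\HH{p'}}&\lesssim\sum_{\ve\ge1}\ve^{-\frac12-s}\Big(\frac\ka\la\Big)^s\Big(1+\frac\ka\la\Big)^{1/3}\Big\lb\frac\ka{\ve\la}\Big\rb^{-N}R^{-2s}\|F\|_{p',\vr}\\
&\lesssim\min\big((\ka/\la)^s,(\la/\ka)^{1/6}\big)R^{-2s}\|F\|_{p',\vr}.
\end{align*}
Apply Lemma \ref{lem:sum} and \eqref{eq:lp} for each fixed ratio $\ka/\la$, and then sum over the ratios.

Now let $p\le2$. Let $F$ have scale $\la$ and put $R=\la^{1/2}\vr$. Under either of our two assumptions there is a $\vt>0$ with
\[
\sum_{\ve\ge1}\ve^{-r}L^{m/p}\lb\ka/(\ve\la)\rb^{-N}\lesssim\lb\ka/\la\rb^{-\vt}.
\]
So Proposition \ref{prop:gamma} gives
\begin{equation}\label{eq:Gamma}
\|P_\ka T_\la W^*F\|_{\HH p}\lesssim\la^{r_0-r}\lb\ka/\la\rb^{-\vt}\,\Gamma\,\|F\|_{p,\vr}
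\end{equation}
with $\Gamma=\ka^{\gamma_+}$. If $p_0\le p\le2$, then $\Gamma=1$ and $r>r_0$. Taking $R=1$, we see that the double sum converges absolutely.

It remains to consider $p<p_0$, where $\gamma>0$ and $\la^{r_0-r}\le\la^{-\gamma/2}$. Interpolate Proposition \ref{prop:forward} with Proposition \ref{prop:gamma} at $p_0$. The weight of the former is $4\gamma$. Hence, for $\ka\ge\la^{1/4}$, \eqref{eq:Gamma} also holds with
\[
\Gamma=(1+\la/\ka)^\gamma R^{-2m\gamma}.
\]
If $\ka<\la^{1/4}$ or $\ka>\la$, one of the two bounds gives $\Gamma\lesssim\la^{\gamma/4}$, and these terms are absolutely summable. For the remaining $\ka$, take a geometric mean of the two bounds, with weights $\frac13$ and $\frac23$ in the appropriate order. This allows
\[
\la^{-\gamma/2}\Gamma\lesssim\min\big(\ka\la^{-1/2},\la^{1/2}\ka^{-1}\big)^{\gamma/3}R^{-2m\gamma/3}.
\]
Apply Lemma \ref{lem:sum} and \eqref{eq:lp} for each fixed ratio $\ka^2/\la$, and sum over the ratios. This completes the proof of sufficiency. \qed

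\subsection{Boundedness in Theorem \ref{thm:SSS}}
Conjugation by $\lb D\rb^{s(p)}$ preserves the class of operators in Proposition \ref{prop:fixedA}, and
\[
W^{2s(p),p}\subseteq\lb D\rb^{-s(p)}\HH p\subseteq L^p.
\]
This deals with $T^{\rm main}$, and with $T^{\rm near}$ if $n=2$. The term $TP_1$ is covered by Lemma \ref{lem:low}.

By Lemma \ref{lem:dom} applied to a Dirac mass, the kernel of a block is bounded by
\[
\la^m\int_{S^{n-1}}\Big\lb\frac{Y(x,\w)-y}\ve\Big\rb^{-N}w_\la\big((Y(x,\w)-y)\cdot\w\big)\ud\w .
\]
For $\ve\le1$ the block thus has norm $O((\ve\la)^m)$ on $L^1$ and $L^\infty$. By Proposition \ref{prop:L2}, its norm on $L^p$ is $O(\la^{2s(p)}A^m)$. For $\ve>1$ the compact support gives the bound $\la^m$ on $L^1$, and \eqref{eq:bern} gives $(\ve\la)^{n/2}\le\ve^{n/2}\la^m$ on $L^\infty$. So the norm on $L^p$ is $O(\ve^{n/2}\la^{\frac m2+2s(p)})$.

Sum over $\ve$ as in Step 1 of the proof of Proposition \ref{prop:gamma}. The remaining terms with a given $\la$ have total norm $O(\la^{2s(p)-\vt})$ on $L^p$, where $2\vt=r-\frac{n+1}2>0$. As operators from $W^{2s(p),p}$ they are therefore summable. \qed

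\section{Counterexamples}\label{sec:counter}

\subsection{Linearization}
Let $(\mathcal X,\mathcal Y)$ be $(\HH p,\HH{p'})$ or $(W^{2s(p),p},L^{p'})$. Write $\|T\|$ for the best constant in $|\lb Tf,h\rb|\le\|T\|\|f\|_{\mathcal X}\|h\|_{\mathcal Y}$, for Schwartz functions $f,h$. Write $\eta=(\eta_1,\eta')$ and $x=(x_1,x')$.

Let $\ph(x,v)$ be a function on $\Rn\times\R^m$ supported where $|v|\le2$, and put $\|\ph\|_{(r)}=\|\ph\|_{C^2}+\|\ph\|_{C^r_*}$. Let $\wt\ph(x,\eta)=\eta_1\ph(x,\eta'/\eta_1)$ for $\eta_1>0$, and $\wt\ph=0$ otherwise. If $\ph$ is real and $\|\ph\|_{(r)}$ is small, then $x\cdot\eta+\wt\ph$ is a phase of class $r$. Let $T_\ph$ be the operator with this phase and symbol $1$, and set
\[
\dot T_\ph f(x)=\int e^{ix\cdot\eta}\wt\ph(x,\eta)\wh f(\eta)\ud\eta,\qquad I=|\lb\dot T_\ph f,h\rb| .
\]
A \emph{bad family} consists of complex $\ph\in C_c^\infty$ and Schwartz functions $f,h$, depending on a parameter $\Lambda\to\infty$, such that for a fixed $C$,
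\[
\|\ph\|_{(r)}\lesssim1,\qquad\sup_{\Rn\times\supp\wh f}|\wt\ph|\lesssim\Lambda^{-1},\qquad\|\wh f\|_1\|h\|_1\lesssim\Lambda^CI,\qquad\frac I{\|f\|_{\mathcal X}\|h\|_{\mathcal Y}}\to\infty .
\]

\begin{lemma}\label{lem:linear}
If there is a bad family, then $\|T\|=\infty$ for some phase of class $r$ and $a=1$. If every ball around the origin contains the $x$-supports of the $\ph$ in some bad family, then one may take $a=a(x)\in C_c^\infty(\Rn)$.
\end{lemma}

\begin{proof}
Passing to the real or imaginary part, we may assume that $\ph$ is real. On $[-1,1]$, the function $t\mapsto\lb T_{t\ph}f,h\rb$ differs by $O(\Lambda^{-1}I)$ from its Taylor polynomial of a fixed degree larger than $C$. The linear coefficient has modulus $I$, and all norms on polynomials of this degree are equivalent. Hence $\sup_{|t|\le t_0}\|T_{t\ph}\|\to\infty$ for each $t_0>0$. So there are real $\ph$ with arbitrarily small $\|\ph\|_{(r)}$ and arbitrarily large $\|T_\ph\|$. They may be translated in $x$ at will.

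Let $\ph=\sum\ph_i$, where $\sum\|\ph_i\|_{(r)}$ is small and the $x$-supports lie in balls $B_i$ with disjoint doubles. If $\zeta_i\in C_c^\infty(2B_i)$ equals one on $B_i$, then $\zeta_i(T_\ph-T_0)=T_{\ph_i}-T_0$. Let $C_i$ be the multiplier norm of $\zeta_i$. It suffices to arrange that $\|T_{\ph_i}\|/C_i\to\infty$. For the first claim take large balls, so that $C_i\lesssim1$. For the second, choose the $2B_i$ inside the unit ball before choosing the $\ph_i$, and let $a=1$ on the unit ball.
\end{proof}

Fix a ball around the origin, and a test function $\zeta\ge0$ supported in it with $\zeta(0)>0$. Let $V_0\ge0$ be a test function supported in $\{|v|<\frac12\}$ with $V_0(0)=1$. Let $b>0$ be a Schwartz function with spectrum in $(-\frac12,\frac12)$. Most examples will have the form
\begin{equation}\label{eq:template}
\wh f(\eta)=\frac\delta{2\pi\eta_1^n}\,\wh b\big(\delta(\eta_1-\la)\big)V\Big(\frac{\eta'}{\eta_1}\Big),\qquad\ph=\la^{-r}e^{-i\la t}\,\overline{V(v)}\,\zeta(x)h(x),
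\end{equation}
where $t:=x_1+x'\cdot v$. For this $f$ and any $\ph$, the substitution $\eta=\tau(1,v)$ gives
\begin{equation}\label{eq:Tdot}
\dot T_\ph f(x)=\int\ph(x,v)e^{i\la t}b(t/\delta)V(v)\ud v .
\end{equation}
For the $\ph$ in \eqref{eq:template} all oscillation cancels, and
\[
I=\la^{-r}\iint\zeta|h|^2|V|^2b(t/\delta)\ud x\ud v.
\]

Suppose that $|\partial^\alpha\ph_\mu|\lesssim\mu^{|\alpha|-r}$ for all $\alpha$ and dyadic $\mu\geq 1$. Then $\|\sum_\mu\ph_\mu\|_{(r)}\lesssim1$, provided that $r>2$ or that there is only one term. With this remark, the first three conditions for a bad family are immediate in each example, and we concentrate on the last.

The classes of phases decrease as $r$ increases. Hence the following five cases prove all our negative statements. The first four give compactly supported symbols.

\subsection{The case $1<p\le2$ and $r=r_0(p)>2$}
Take $\delta=1$, $V=V_0$ and a fixed $h$ with $h(0)\ne0$. Call the functions in \eqref{eq:template} $f_\la$ and $\ph_\la$. Then $\wh f_\la$ is a bump of height $\la^{-n}$ on a box of dimensions $1\times\la\times\dots\times\la$. Therefore
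\[
\|f_\la\|_p\lesssim\la^{-n+m/p'}=\la^{-\frac{n+1}2-2s(p)} .
\]
Let $J$ be the set of dyadic $\la\in[\Lambda^2,\Lambda^3]$, and put $f=\sum_J\la^rf_\la$ and $\ph=\sum_J\ph_\la$. The Littlewood--Paley inequality gives $\|f\|_{\HH p}\lesssim\|f\|_{W^{s(p),p}}\lesssim|J|^{1/p}$. Each diagonal term of $\lb\dot T_\ph f,h\rb$ equals the same positive constant. The other terms are $O(\Lambda^{-1})$, by integration by parts in $x_1$. So $I\gtrsim|J|$, and the family is bad.

With $r=\frac{n+1}2>2$, the same construction gives $\|f\|_{W^{2s(p),p}}\lesssim|J|^{1/p}$. This proves the last statement of Theorem \ref{thm:SSS}.

\subsection{The case $p>2$ and $2\le r<r_0(p)$}
Take $\Lambda=\la$, $\delta=1$ and
\[
V(v)=\sum_{j\in\Z^m,\,|j|\le\la}\pm V_0(\la v-j),\qquad h(x)=e^{i\la x_1}\phi(x),
\]
with independent random signs, $\wh\phi\in C_c^\infty$ and $\phi(0)\ne0$. Then $I\eqsim\la^{-r}$ for all signs, and $\|h\|_{\HH{p'}}\lesssim\la^{-s(p)}$ by Lemma \ref{lem:sector}.

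Correspondingly $f=\sum\pm f_j$, where $|\chi_\nu(D)f_j|\lesssim\la^{-n}\lb x\rb^{-N}$. Only $O(\la^{m/2})$ indices $j$ contribute to each sector. Lemma \ref{lem:sector} and Khintchine's inequality give
\[
\mathbb E\|f\|_{\HH p}\lesssim\la^{m/4}\la^{-n+m/4}=\la^{-\frac{n+1}2}.
\]
For $p=\infty$ one first uses $\|\chi_\nu(D)f\|_\infty\lesssim\la^{n/q}\|\chi_\nu(D)f\|_q$ with $q$ large, and loses $\la^{o(1)}$. So for suitable signs the ratio is at least $\la^{r_0(p)-r-o(1)}$.

\subsection{The case $1\le p<p_0$ and $2\le r<r(p)$}
This example moves frequency $\la$ to frequency $\ka=\la^{1/2}$. Take $\Lambda=\la$, $\delta=1/\ka$, $V(v)=V_0(\ka v)$ and
\[
h=\sum_{j\in\Z^m,\,|j|\le\ka}\pm h_j,\qquad h_j(x)=\phi(\ka(x-x_j)),\qquad x_j=(0,j/\ka),
\]
where $\wh\phi\ne0$ is a test function supported near $e_n$. Then $\mathbb EI\gtrsim\la^{-r}\ka^{-n}$.

The function $\wh f$ is a bump of height $\ka^{-2n-1}$ on a ball of radius $O(\ka)$ around $\la e_1$. This ball meets $O(1)$ sectors, so
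\[
\|f\|_{\HH p}\lesssim\la^{-s(p)}\ka^{-2n-1+n/p'}.
\]
For $\nu\in\Theta_\ka$ we have
\[
|\chi_\nu(D)h_j(x)|\lesssim\ka^{-m/2}\big(1+\ka|\nu\cdot(x-x_j)|+\ka^{1/2}|x-x_j|\big)^{-N},
\]
and only $\nu$ close to $e_n$ matter. Summing first over the last coordinate of $j$, we get
\[
\Big(\sum_j|\chi_\nu(D)h_j(x)|^2\Big)^{1/2}\lesssim\ka^{-\frac m2+\frac{m-1}4}\lb\ka^{1/2}x_1\rb^{-N}\lb x\rb^{-N}.
\]
As before, $\mathbb E\|h\|_{\HH{p'}}\le H:=\ka^{-\frac14-\frac1{2p'}+o(1)}$. Comparing expectations, we find signs for which $I\gtrsim\la^{-r}\ka^{-n}(1+\|h\|_{\HH{p'}}/H)$. The ratio is then at least
\[
\la^{r_0(p)-r}\ka^{\gamma(p)-o(1)}=\la^{r(p)-r-o(1)} .
\]

\subsection{The case $n=3$ and $p=r=2$}
Here the second derivatives of $\ph$ must be bounded, and we find $\ph$ by duality. Let $\Lambda=\la^{1/3}$. Take $f$ as in \eqref{eq:template} with $\delta=1$, and
\[
V(v)=V_0(v)\sum_{|j|\le\la}\epsilon_je^{-ij\cdot v},\qquad h(x)=\zeta(x)e^{i\la x_1}\sum_{|l|\le\la}\epsilon'_le^{il\cdot x'} ,
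\]
where $j,l\in\Z^2$ and $\epsilon_j,\epsilon_l'$ are independent signs. Then $\|f\|_2\lesssim\la^{-1}$ and $\|h\|_2\lesssim\la$.

Write $z=(x',v)\in\R^4$. Let $Q=1-q(D_z/\la^{2/3})$, where $q$ is a radial test function equal to one near zero. For $g\in C_c^\infty(\R^4)$ with $\|g\|_{C^2}\le1$, put $\ph=\zeta(x)V_0(v)Qg(z)$. Then $\|\ph\|_{C^2}\lesssim1$ and $\|\ph\|_\infty\lesssim\la^{-4/3}$. By \eqref{eq:Tdot}, $I=|\int g\,QG|$, where
\[
G=\sum_{j,l}\epsilon_j\epsilon'_l\,ke^{i\phi_{jl}},\qquad\phi_{jl}(z)=\la x'\cdot v-j\cdot v-l\cdot x' ,
\]
and $k$ is a fixed test function with $k(0)>0$.

Let $I_*$ be the supremum of $I$ over $g$. By the Hahn--Banach theorem, $QG=\sum_{|\alpha|\le2}\partial^\alpha\mu_\alpha$ for measures $\mu_\alpha$ of mass $O(I_*)$. The operators $\partial^\alpha(1-\Delta)^{-1}$ are of weak type $(1,1)$. So $U=(1-\Delta)^{-1}QG$ satisfies $\|U\|_{L^{1,\infty}}\lesssim I_*$.

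It remains to bound $U$ from below. Write $(1-\Delta)^{-1}Q=\sum_{\theta\gtrsim\la^{2/3}}\theta^{-2}q_\theta(D/\theta)$, where the $q_\theta$ are uniformly smooth and supported in a fixed annulus. With $\xi=\nabla\phi_{jl}(z)=(\la v-l,\la x'-j)$ and $y=(y',y'')\in\R^2\times\R^2$,
\[
e^{-i\phi_{jl}(z)}q_\theta(\tfrac D\theta)(ke^{i\phi_{jl}})(z)=\int\mathcal F^{-1}q_\theta(y)\,e^{-iy\cdot\xi/\theta}\Big[k(z-\tfrac y\theta)e^{i\la y'\cdot y''/\theta^2}\Big]\mathrm dy .
\]
Each $y$-derivative of the bracket gains $\la^{-1/6}$, up to powers of $\lb y\rb$. By Taylor expansion, the integral equals
\[
k(z)q_\theta(\xi/\theta)+O(\la^{-1/6})\ind_{|\xi|\eqsim\theta}+O(\la^{-N}).
\]
So for $z$ near zero and $\la^{3/4}\le|\xi|\le\la/2$, the coefficient of $\epsilon_j\epsilon_l'$ in $U(z)$ has modulus $\gtrsim|\xi|^{-2}$. Summing the squares over $(j,l)\in\Z^4$ gives $\mathbb E|U(z)|^2\gtrsim\log\la$.

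Two applications of Khintchine's inequality show that $\mathbb E|U(z)|^4\lesssim(\mathbb E|U(z)|^2)^2$. By the Paley--Zygmund inequality and Fubini's theorem, there are signs for which $|U|\gtrsim\sqrt{\log\la}$ on a set of measure $\gtrsim1$. Then $I_*\gtrsim\sqrt{\log\la}$, and we obtain a bad family.

\subsection{The global case $r=m/p$}
We may assume that $p\le2$ and $m/p>2$, since otherwise no admissible $r\geq2$ satisfies $r\le m/p$. Let $J$ be the set of dyadic $\mu\in[\Lambda,\Lambda^2]$, and let $\phi>0$ be a Schwartz function with compact spectrum. The spectra of $f$ and $h$ will lie in a fixed ball, so we may work with Lebesgue norms.

For $p=1$, take $f$ as in \eqref{eq:template} with $\la=\delta=1$ and $V=V_0$. Let
\[
\ph=\sum_{\mu\in J}\mu^{-m}\zeta(x/\mu)e^{-it}V_0(v),\qquad h=\phi(\cdot/\Lambda^2).
\]
By \eqref{eq:Tdot}, $I\eqsim|J|$, whereas $\|f\|_1\|h\|_\infty\lesssim1$.

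For $1<p\le2$, choose distinct numbers $\tau_\mu\in[1,2]$. Put $\xi_{\mu,j}=\tau_\mu(1,j/\mu)$ for $j\in\Z^m\cap[0,\mu/n]^m$. With $K$ large and signs $\epsilon_\mu$, let $h=\phi(\cdot/K)$ and
\[
f=h\sum_{\mu\in J}\epsilon_\mu\mu^{-m/p'}\sum_je^{ix\cdot\xi_{\mu,j}},\qquad
\ph=\zeta(\tfrac xK)\sum_{\mu\in J}\epsilon_\mu\mu^{-m/p}\sum_je^{-ix\cdot\xi_{\mu,j}}V_0(\mu v-j).
\]
By the $L^p$ bound for Dirichlet kernels, the term of $f$ with a given $\mu$ has norm $O(K^{n/p})$. Khintchine's inequality gives signs with $\|f\|_p\lesssim|J|^{1/p}K^{n/p}$.

Let $K\to\infty$ with $\Lambda$ fixed. The frequencies $\xi_{\mu,j}$ are distinct, so by the Riemann--Lebesgue lemma only the diagonal terms survive. For every choice of signs,
\[
K^{-n}I\to(2\pi)^n\sum_{\mu\in J}\sum_j\tau_\mu\mu^{-m}\int\zeta\phi^2\eqsim|J| .
\]
For $K$ sufficiently large in terms of $\Lambda$, the ratio is therefore $\gtrsim|J|^{1/p'}$. This completes the proofs of Theorems \ref{thm:main} and \ref{thm:SSS}. \qed

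\appendix

\section{The low frequencies}

\begin{lemma}\label{lem:low}
Let $p\le2$, and suppose that $r>m/p$ or that $a$ has compact support in $x$. Then $TP_1$ is bounded on $L^p$ and on $\HH p$. For $p>2$ it is bounded on $L^p$ if $r>n/2$, and on $\HH p$ if $r>n/2+s(p)$.
\end{lemma}

\begin{proof}
We may assume that $f$ has spectrum in a fixed ball, and use its $L^p$ norm. Suppose first that $p\le2$ and that $a$ has compact support in $x$. Then $\|\wh f\|_1\lesssim\|f\|_p$, so $TP_1f$ is Lipschitz with fixed compact support. Lemma \ref{lem:boxes}(2) gives $\|P_\ka TP_1f\|_{\HH p}\lesssim\ka^{-1}\|f\|_p$, which suffices.

In general put $X(x)=\nabla_\eta\Phi^1(x,e_1)$. Then $X-Y(\cdot,e_1)$ is bounded, and $\Phi^1-X\cdot\eta$ has bounded derivatives of all orders on $|\eta|=1$. Arguing as for \eqref{eq:tele}, we get
\[
e^{i\Phi}a\Psi_1=e^{iX(x)\cdot\eta}\Big(a\Psi_1+\sum_{\mu\ge1}\sum_{\tau\le2}\tau\mu^{-r}c_{\tau,\mu}\Big).
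\]
Here $\mu$ and $\tau$ are dyadic, $c_{\tau,\mu}$ is supported where $|\eta|\eqsim\tau$, and
\[
|\partial_x^\alpha\partial_\eta^\beta(\eta\cdot\nabla_\eta)^kc_{\tau,\mu}|\lesssim\mu^{|\alpha|}(\mu/\tau)^{|\beta|}.
\]
Let $S$ be the operator with phase $X\cdot\eta$ and symbol $c_{\tau,\mu}$. The term with symbol $a\Psi_1$ has a rapidly decreasing kernel, and satisfies the norm estimates below with $\mu=1$.

For $p\le2$, split the annulus smoothly into $O(\mu^m)$ sectors of aperture $1/\mu$, and let $f^\nu$ be the corresponding pieces of $f$. Then
\[
|Sf(x)|\lesssim\sum_\nu(k_\nu*|f^\nu|)(X(x)),
\]
where $k_\nu$ is an $L^1$-normalized weight adapted to the box dual to the sector. Interpolation between $p=1$ and $p=2$ gives $\sum\|f^\nu\|_p\lesssim\mu^{m/p}\|f\|_p$. For $p>2$, Plancherel and Cauchy--Schwarz give
\[
|Sf(x)|^2\lesssim\mu^n(k*|f|^2)(X(x)),
\]
where $k$ is an $L^1$-normalized weight at scale $\mu/\tau$.

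These majorants are essentially constant on unit balls, so $X$ may be replaced by the bi-Lipschitz map $Y(\cdot,e_1)$. Their $L^p$ norms give $\|Sf\|_p\lesssim[Sf]_{p,\ka}\lesssim\mu^{m/p}\|f\|_p$ for $p\le2$, and $\|Sf\|_p\lesssim\mu^{n/2}\|f\|_p$ for $p>2$. The operator $\mu^{-1}\partial_xS$ has the same form as $S$. So Lemma \ref{lem:boxes}(2) and the Sobolev embedding yield
\[
\|P_\ka Sf\|_{\HH p}\lesssim\lb\ka/\mu\rb^{-N}\|f\|_p\cdot\begin{cases}\mu^{m/p}&\text{if }p\le2,\\ \mu^{n/2}\ka^{s(p)}&\text{if }p>2.\end{cases}
\]
Under the stated conditions on $r$, the sums over $\ka$, $\mu$ and $\tau$ converge.
\end{proof}

\end{document}
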